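\documentclass[leqno,10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ch}{ch}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\Gscr}{\mathscr{G}}
\newcommand{\bl}{{\boldsymbol\lambda}}

\begin{document}
\title{Chern numbers occurring in complete families of $p$-kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
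\maketitle

\begin{abstract}
We determine all linear inequalities between the Chern numbers of truncated
Barsotti--Tate groups of level one over projective varieties of characteristic
$p$, and more generally of $F$-zips of any weight $w$. For $p>w+1$ they are
generated by products of Schur polynomials, modified by an explicit linear
substitution in the power sums. For $p=w+1$ there is a single inequality, and
for $p\leq w$ there is none. We also solve the symplectic problem in weight one.
\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$. By a
\emph{$p$-kernel} we mean a truncated Barsotti--Tate group of level one. Over
$k$ there are finitely many $p$-kernels of each height. Each is the $p$-torsion
of a $p$-divisible group, and Ziegler \cite{Zi} determined the isogeny classes
in which it occurs. This article asks which $p$-kernels occur over a projective
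variety $X$. The basic numerical invariants of such a family $\Gscr$ are the
Chern numbers of its Hodge bundle $\omega_\Gscr$. We determine, for every $p$
and every dimension of $X$, the closed convex cone which they span.

These numbers govern the Ekedahl--Oort stratification. The cycle classes of the
strata are polynomials in tautological Chern classes \cite{vdG,WZ}, so in a
family transversal to the strata, the number of fibres of a given type of
codimension $\dim X$ is a Chern number. In characteristic zero the Hodge bundle
of an abelian scheme is nef \cite{Gr}, and by Fulton and Lazarsfeld \cite{FL}
the linear inequalities valid for all nef bundles are generated by the Schur
polynomials. In characteristic $p$ the Hodge bundle need not be nef, as the
families of Moret-Bailly \cite{MB} inside a supersingular isogeny class show.
Among the known substitutes are Goldring's theorem \cite{Go} that the Griffiths
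line bundle of a $G$-zip is nef under a hypothesis on $p$, and the ampleness
results of Alexandre \cite{Al} and Yang \cite{Ya} for automorphic bundles. Our
result is the analogue of the theorem of Fulton and Lazarsfeld itself, for all
Chern classes.

\medskip

We state it here for $p$-kernels only. Let $\pi_j$ be the $j$-th power sum of
the Chern roots, and write the Schur polynomial $s_\lambda$ in terms of the
$\pi_j$. For $p\geq 3$ let $s^{[p]}_\lambda$ be obtained from $s_\lambda$ by
the substitution
\[
  \pi_j\longmapsto \frac{p^j-1}{p^j-2}\,\pi_j .
\]

\begin{theorem}[cf. Theorem \ref{Main} and Lemma \ref{Kernels}]\label{MainIntro}
Let $P\in\BQ[\pi_1,\pi_2,\dots]$ be homogeneous of degree $n\geq 1$. The
following are equivalent:
\begin{enumerate}[(i)]
\item $\int_XP(\omega_\Gscr)\geq 0$ for every projective variety $X$ of
dimension $n$ over $k$ and every $p$-kernel $\Gscr$ over $X$.
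\item Either $p\geq 3$ and $P$ is a non-negative linear combination of the
$s^{[p]}_\lambda$, or $p=2$ and $P$ is a non-negative multiple of $\pi_1^n$.
\end{enumerate}
\end{theorem}

For example, over a surface and for $p\geq3$ the Chern numbers of
$\omega_\Gscr$ satisfy
\[
  |c_1^2-2c_2|\leq \frac{(p-1)(p^2-2)}{(p+1)(p-2)^2}\,c_1^2 ,
\]
and the constant cannot be lowered. For $p=2$ no such bound exists.

Theorem \ref{Main} treats the $F$-zips of Moonen and Wedhorn \cite{MW} of any
weight $w$, and the Chern classes of all steps of the Hodge filtration at once.
It thus applies to the de Rham cohomology of smooth proper families with
locally free Hodge cohomology and degenerate Hodge--de Rham spectral sequence.
No lifting and no condition on crystalline torsion is needed. Theorem
\ref{SympMain} is the symplectic version of Theorem \ref{MainIntro}.

Optimality is meant for the class of all $p$-kernels, or all $F$-zips of weight
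$w$, with no bound on the rank. We do not claim it for a fixed rank, or for
$p$-kernels which lift to a higher level. Indeed, the construction which proves
optimality also gives a $p$-kernel over $\BP^1$ that does not lift to level two
after any projective cover (Proposition \ref{NoLift}). So over a projective
base, in contrast to \cite{Zi}, a $p$-kernel may occur in no isogeny class.

\medskip

The argument has two halves. An $F$-zip of weight $w$ is a vector bundle $H$
with two filtrations, such that $H$ and its Frobenius twist $H^{(p)}$ have a
common associated graded bundle. This graded bundle is a degeneration of
$H^{(p)}$ and at the same time a subquotient of $H^{\oplus(w+1)}$. Hence
positivity statements about quotients of powers of $H$ pass to $H^{(p)}$, with
the error term multiplied by $w+1$. Frobenius multiplies $\pi_j$ by $p^j$, so
for $p>w+1$ the initial error disappears under iteration. This gives the
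inequalities (Section \ref{BoundSec}). Using Frobenius to make a fixed error
negligible is a standard device, and the degeneration is of the kind used by
Grossberg and Karshon \cite{GK} for Bott--Samelson varieties.

For the converse we attach a sequence of $F$-zips to any globally generated
bundle (Section \ref{ConsSec}). In weight one, its first member has the Chern
classes of a Moret-Bailly family. Over Schubert varieties the sequence
approaches the extremal rays of the cone. The two halves are combined in
Section \ref{MainSec}.

\section{Preliminaries}

\subsection{Setup}

We use the following conventions.
\begin{itemize}
\item A variety is an integral separated $k$-scheme of finite type. A subbundle
is a local direct summand. Pullback to a variety $Z$ is indicated by a
subscript or omitted.
\item $K(X)$ is the Grothendieck group of vector bundles on $X$, and
$\alpha^{(p^a)}$ is the pullback of $\alpha$ under the $a$-th power of the
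absolute Frobenius.
\item For $j\geq 1$ and $\alpha\in K(X)$ we put $\pi_j(\alpha)=j!\ch_j(\alpha)$,
an operator on the rational Chow groups of $X$. It is additive in $\alpha$, and
the splitting principle gives $\pi_j(\alpha^{(p)})=p^j\pi_j(\alpha)$.
\end{itemize}
We fix integers $w,n\geq 1$ and use the following notation.
\begin{itemize}
\item $\CA=\BQ[x_{i,j}\mid 1\leq i\leq w,\ j\geq 1]$, graded by
$\deg x_{i,j}=j$, with graded pieces $\CA_d$.
\item For $P\in\CA$ and $\alpha_1,\dots,\alpha_w\in K(X)$, we obtain
$P(\alpha_1,\dots,\alpha_w)$ by substituting $\pi_j(\alpha_i)$ for $x_{i,j}$.
\item $y_j=x_{1,j}+\dots+x_{w,j}$. The $y_j$ and the differences
$x_{i,j}-x_{i+1,j}$ freely generate $\CA$. Monomials in these generators are
called \emph{standard}, and $c_M(P)$ is the coefficient of the standard
monomial $M$ in $P$. For $P\in\CA_n$ we put $c(P)=c_{y_1^n}(P)$.
\item For a sequence $t=(t_j)_{j\geq1}$ in $\BQ$, we let $\Theta_t$ be the
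algebra endomorphism of $\CA$ given by
\[
  x_{i,j}\longmapsto x_{i,j}+\tfrac{t_j-1}{w}\,y_j .
\]
It fixes the differences and multiplies $y_j$ by $t_j$. So it multiplies a
standard monomial $M$ by $t^M=\prod_j t_j^{e_j}$, where $e_j$ is the exponent
of $y_j$ in $M$.
\item For a $w$-tuple of partitions $\bl=(\lambda^1,\dots,\lambda^w)$ we put
$s_\bl=\prod_i s_{\lambda^i}\in\CA$, where the $i$-th factor is the Schur
function with power sums $x_{i,1},x_{i,2},\dots$. The $s_\bl$ form a basis of
$\CA$. Their non-negative linear combinations are called \emph{Schur positive}.
\end{itemize}

\subsection{$F$-zips}

\begin{definition}[cf. \cite{MW}]
An \emph{$F$-zip of weight $w$} over $X$ is a vector bundle $H$ with
filtrations by subbundles
\[
  H=C^0\supset\dots\supset C^w\supset C^{w+1}=0,\qquad
  0=D_{-1}\subset D_0\subset\dots\subset D_w=H
\]
and isomorphisms $(C^i/C^{i+1})^{(p)}\cong D_i/D_{i-1}$. Some graded pieces may
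be zero. We put $\gamma=\sum_{i=1}^w[C^i]\in K(X)$, and
$P(H)=P(C^1,\dots,C^w)$ for $P\in\CA$.
\end{definition}

In $K(X)$ we have
\begin{equation}\label{Conj}
  [H/D_{i-1}]=[C^i]^{(p)} .
\end{equation}
For $i=0$ this gives $(p^j-1)\pi_j(C^0)=0$. So every Chern number formed from
the graded pieces of the two filtrations is of the form $\int_XP(H)$.

\begin{lemma}\label{Kernels}
A $p$-kernel $\Gscr$ over a variety $X$ defines an $F$-zip of weight one with
$C^1=\omega_\Gscr$. Every $F$-zip of weight one over $X$ arises in this way
after pullback along a power of Frobenius $X'\to X$.
\end{lemma}
\begin{proof}
The first statement is crystalline Dieudonn\'e theory \cite{BBM}, see
\cite[Section 9]{PWZ}. Over a perfect ring the Dieudonn\'e functor is an
anti-equivalence from $p$-kernels to truncated displays of level one, that is,
to $F$-zips of weight one \cite[Theorem 6.4]{La}. By gluing we get a $p$-kernel
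over the perfection of $X$ with the given $F$-zip. The $p$-kernel and the
isomorphism of $F$-zips are finitely presented data, so they descend to a
finite stage $X'$ of the perfection.
\end{proof}

Here $X'\to X$ is finite and surjective, so it multiplies all Chern numbers by
the same positive integer.

\subsection{Schur positivity}

We use two facts from Schubert calculus, see \cite[Section 14.7]{Fu}.
\begin{enumerate}
\item[(S1)] Let $Q_1,\dots,Q_w$ be globally generated vector bundles on a
projective variety $Z$, and let $P\in\CA_{\dim Z}$ be Schur positive. Then
$\int_ZP(Q_1,\dots,Q_w)\geq0$.
\item[(S2)] Let $Y$ be the product of $w$ copies of the Grassmannian of rank
$n$ quotients of $k^{2n}$, with universal quotients $Q_1,\dots,Q_w$. For each
$\bl$ of total size $n$ there is a product of Schubert varieties
$\Omega_\bl\subset Y$ of dimension $n$ such that, for all $P\in\CA_n$, the
number $\int_{\Omega_\bl}P(Q_1,\dots,Q_w)$ is the coefficient of $s_\bl$ in $P$.
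\end{enumerate}
Fact (S1) holds because each $s_\bl(Q_1,\dots,Q_w)$ is zero or the pullback of
a Schubert class, and a general translate of a Schubert variety meets the image
of $Z$ properly \cite{Kl}.

\begin{lemma}\label{Coeff}
There is a constant $\kappa>0$ such that $|c_M(R)|\leq\kappa\, c(R)$ for every
Schur positive $R\in\CA_n$ and every standard monomial $M$.
\end{lemma}
\begin{proof}
It suffices to show that $c(s_\bl)>0$ for each of the finitely many $\bl$ of
size $n$. Now $w^nc(R)$ is the value of $R$ at the point where $x_{i,1}=1$ and
$x_{i,j}=0$ for $j\geq2$. For $R=s_\bl$ this value is
$\prod_i f^{\lambda^i}/|\lambda^i|!$, where $f^\lambda\geq1$ is the number of
standard tableaux of shape $\lambda$ \cite[I.7]{Ma}.
\end{proof}

\section{Bounds for vector bundles}\label{BoundSec}

Throughout this section $X$ is a projective variety of dimension $n$.

\subsection{Definition and formal properties}

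The following notion measures how far a bundle is from being globally
generated.

\begin{definition}\label{BoundDef}
A class $N\in K(X)$ \emph{bounds} a vector bundle $H$ on $X$ if
\[
  \int_ZP(Q_1+rN,\dots,Q_w+rN)\geq0
\]
for every morphism $Z\to X$ from a projective variety, every $r\geq1$, all
locally free quotients $Q_1,\dots,Q_w$ of $H_Z^{\oplus r}$, and every Schur
positive $P\in\CA_{\dim Z}$.
\end{definition}

\begin{lemma}\label{Formal}
\begin{enumerate}[(i)]
\item The class $0$ bounds every trivial bundle.
\item If $N$ bounds $H$, then $aN$ bounds $H^{\oplus a}$ for every $a\geq1$.
\item If $N$ bounds $H$ and $H''\subset H'\subset H$ are subbundles, then
$N+[H/H']$ bounds $H'/H''$.
\item Let $C^\bullet$ be a finite filtration of $H$ by subbundles. If $N$
bounds $\gr_CH$, then $N$ bounds $H$.
\item Every vector bundle on $X$ is bounded by some class.
\end{enumerate}
\end{lemma}
\begin{proof}
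$(i)$ is (S1), and $(ii)$ is immediate from the definition.

$(iii)$: Let $Q$ be a locally free quotient of $(H'/H'')_Z^{\oplus r}$, and let
$K$ be the kernel of $(H'_Z)^{\oplus r}\to Q$. Then $H_Z^{\oplus r}/K$ is a
locally free quotient of $H_Z^{\oplus r}$ of class $[Q]+r[H/H']$. Apply this to
each $Q_i$.

$(iv)$: Let $u$ be the coordinate on $\BA^1$, and let
$\CH=\sum_iu^{-i}C^i[u]\subset H[u^{\pm1}]$ be the Rees bundle on
$X\times\BA^1$. It is the pullback of $H$ where $u\neq0$, and its fibre at
$u=0$ is $\gr_CH$. Take $Z$, $r$, $Q_i$ and $P$ as in Definition
\ref{BoundDef}. Let $G\to Z\times\BA^1$ be the fibre product of the $w$
Grassmann bundles of quotients of $\CH_Z^{\oplus r}$ with the ranks of the
$Q_i$. Denote its universal quotients by $\tilde Q_i$. The $Q_i$ define a
section of $G$ over $u\neq0$. The closure $\CZ$ of this section is a variety
which is projective and flat over $\BA^1$. Its fibre at $u=1$ is $Z$. The cycle
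of its fibre at $u=0$ is $\sum_am_a[Z_a]$, with $m_a>0$ and projective
varieties $Z_a$ of dimension $\dim Z$. By conservation of number
\cite[Sections 10.1 and 10.2]{Fu},
\[
  \int_ZP(Q_1+rN,\dots,Q_w+rN)
  =\sum_am_a\int_{Z_a}P(\tilde Q_1+rN,\dots,\tilde Q_w+rN).
\]
On $Z_a$ the $\tilde Q_i$ are quotients of $(\gr_CH)^{\oplus r}$. Hence every
term on the right is non-negative.

$(v)$: Choose a very ample $L$ such that $H\otimes L$ is globally generated.
Then $H$ is a quotient of a direct sum of copies of $L^{-1}$, and this sum is a
subbundle of a trivial bundle. Apply $(i)$ and $(iii)$.
\end{proof}

\subsection{Bounds for $F$-zips}

\begin{proposition}\label{Step}
Let $H$ be an $F$-zip of weight $w$ over $X$. If $N$ bounds $H$, then
$(w+1)N+\gamma^{(p)}$ bounds $H^{(p)}$.
\end{proposition}
\begin{proof}
In $H^{\oplus(w+1)}$ consider the subbundles $H'=\bigoplus_{i=0}^wD_i$ and
$H''=\bigoplus_{i=0}^wD_{i-1}$. By \eqref{Conj} the quotient
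$H^{\oplus(w+1)}/H'$ has class $\gamma^{(p)}$. So by Lemma \ref{Formal}$(ii)$
and $(iii)$, the class $(w+1)N+\gamma^{(p)}$ bounds $H'/H''=\gr_DH$. This
bundle is isomorphic to the graded bundle of $H^{(p)}$ for the filtration
$(C^\bullet)^{(p)}$. We conclude by Lemma \ref{Formal}$(iv)$.
\end{proof}

For $p>w+1$ we define the sequence $\tau$ by
\[
  \tau_j=\frac{p^j-1}{p^j-w-1},\qquad\text{so that}\qquad
  \Theta_\tau(x_{i,j})=x_{i,j}+\frac{y_j}{p^j-w-1}.
\]

\begin{proposition}\label{Ineq}
Let $H$ be an $F$-zip of weight $w$ over $X$.
\begin{enumerate}[(i)]
\item If $p>w+1$, then $\int_X(\Theta_\tau R)(H)\geq0$ for every Schur positive
$R\in\CA_n$.
\item If $p=w+1$, then $\int_Xy_1^n(H)\geq0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose a class $N_0$ which bounds $H$. Each Frobenius twist of $H$ is again an
$F$-zip. So by Proposition \ref{Step} and induction, the class
\[
  N_m=(w+1)^mN_0+\sum_{b=0}^{m-1}(w+1)^b\,\gamma^{(p^{m-b})}
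\]
bounds $H^{(p^m)}$. Apply Definition \ref{BoundDef} with $Z=X$, $r=1$ and the
quotients $(H/D_{i-1})^{(p^m)}$. By \eqref{Conj} we get
$\int_XR(\alpha_1,\dots,\alpha_w)\geq0$, where
$\alpha_i=[C^i]^{(p^{m+1})}+N_m$. Since $R$ is homogeneous, the integral stays
non-negative if we substitute for $x_{i,j}$ the rescaled class
\begin{equation}\label{Rescaled}
  \frac{\pi_j(\alpha_i)}{p^{j(m+1)}}
  =\pi_j(C^i)
  +\frac1{p^j}\sum_{b=0}^{m-1}\Bigl(\frac{w+1}{p^j}\Bigr)^{b}\pi_j(\gamma)
  +\frac1{p^j}\Bigl(\frac{w+1}{p^j}\Bigr)^{m}\pi_j(N_0).
\end{equation}
The resulting integral is a fixed polynomial in the scalar coefficients on the
right, so we may pass to limits in these coefficients.

$(i)$: As $m\to\infty$, the coefficient of $\pi_j(\gamma)$ tends to
$1/(p^j-w-1)$ and that of $\pi_j(N_0)$ tends to zero. This gives the claim.

$(ii)$: Now the coefficient of $\pi_1(\gamma)$ is $m/p$, and that of
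$\pi_1(N_0)$ is $1/p$. Take the Schur positive element $R=x_{1,1}^n$, divide by
$(m/p)^n$, and let $m\to\infty$.
\end{proof}

\section{$F$-zips associated to globally generated bundles}\label{ConsSec}

\begin{construction}\label{Cons}
Let $0\to S\to E\to Q\to0$ be an exact sequence of vector bundles on a variety
$X$, with $E=\CO_X^h$. Put $S_l=S^{(p^l)}$ and $Q_l=Q^{(p^l)}$. Since
$E^{(p)}=E$, each $S_l$ is a subbundle of $E$ with quotient $Q_l$. Let
$m\geq1$, and let $(a_l,b_l)_{0\leq l\leq m}$ be pairs of integers in $[0,w]$
with $a_0>b_0$ and $a_m<b_m$. We put
\[
  H=E\oplus\bigoplus_{l=1}^m(S_l\oplus Q_l)
\]
and define the two filtrations summand by summand.
\begin{itemize}
\item For $C^\bullet$, we filter $E$ by the subbundle $S_0$, with $S_0$ in
degree $a_0$ and $Q_0$ in degree $b_0$. This is a descending filtration because
$a_0>b_0$. For $1\leq l\leq m$ we place the summand $S_l$ in degree $a_l$ and
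the summand $Q_l$ in degree $b_l$.
\item For $D_\bullet$, we filter $E$ by the subbundle $S_{m+1}$, with $S_{m+1}$
in degree $a_m$ and $Q_{m+1}$ in degree $b_m$. This is an ascending filtration
because $a_m<b_m$. For $1\leq l\leq m$ we place the summand $S_l$ in degree
$a_{l-1}$ and the summand $Q_l$ in degree $b_{l-1}$.
\end{itemize}
With $l$ running from $0$ to $m$, we get
\[
  \gr_C^iH=\bigoplus_{a_l=i}S_l\oplus\bigoplus_{b_l=i}Q_l,\qquad
  \gr^D_iH=\bigoplus_{a_l=i}S_{l+1}\oplus\bigoplus_{b_l=i}Q_{l+1}.
\]
The second bundle is the Frobenius twist of the first, so $H$ is an $F$-zip of
weight $w$. As $\pi_j(S)=-\pi_j(Q)$, we have
\begin{equation}\label{ConsClass}
  \pi_j(C^i)=\Bigl(\sum_{b_l\geq i}p^{jl}-\sum_{a_l\geq i}p^{jl}\Bigr)\pi_j(Q).
\end{equation}
\end{construction}

For $m\geq1$ we define the sequence $t(m)$ by
\begin{equation}\label{tm}
  t(m)_j=1-w\,\frac{1-p^{-jm}}{p^j-1}=\frac{p^j-w-1+wp^{-jm}}{p^j-1}.
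\end{equation}

\begin{lemma}\label{Sum}
Let $Q^1,\dots,Q^w$ be globally generated vector bundles on a variety $X$, and
let $m\geq1$. There is an $F$-zip $H$ of weight $w$ over $X$ such that, for all
$d$ and all $P\in\CA_d$,
\[
  P(H)=p^{md}\,(\Theta_{t(m)}P)(Q^1,\dots,Q^w).
\]
\end{lemma}
\begin{proof}
For $1\leq e\leq w$ apply Construction \ref{Cons} to $Q^e$, with
$(a_l,b_l)=(w,0)$ for $l<m$ and $(a_m,b_m)=(e-1,e)$. Let $H$ be the direct sum
of these $w$ $F$-zips. By \eqref{ConsClass},
\[
  \pi_j(C^i)=p^{jm}\pi_j(Q^i)-\frac{p^{jm}-1}{p^j-1}\sum_{e=1}^w\pi_j(Q^e).
\]
This is the claim for the generators $P=x_{i,j}$, and the general case follows.
\end{proof}

\section{The cone of inequalities}\label{MainSec}

We call $P\in\CA_n$ \emph{universally non-negative} if $\int_XP(H)\geq0$ for
every projective variety $X$ of dimension $n$ and every $F$-zip $H$ of weight
$w$ over $X$.

\begin{theorem}\label{Main}
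Let $P\in\CA_n$.
\begin{enumerate}[(i)]
\item If $p>w+1$, then $P$ is universally non-negative if and only if it is a
non-negative linear combination of the $\Theta_\tau s_\bl$.
\item If $p=w+1$, then $P$ is universally non-negative if and only if it is a
non-negative multiple of $y_1^n$.
\item If $p\leq w$, then $P$ is universally non-negative if and only if $P=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
The conditions are sufficient by Proposition \ref{Ineq}. Conversely, let $P$ be
universally non-negative. Apply Lemma \ref{Sum} to the universal quotients on
the varieties $\Omega_\bl$ of (S2). This shows that
\begin{equation}\label{Key}
  \Theta_{t(m)}P\text{ is Schur positive for every }m\geq1 .
\end{equation}
By Lemma \ref{Coeff}, every standard monomial $M$ therefore satisfies
\begin{equation}\label{KeyBound}
  |t(m)^Mc_M(P)|\leq\kappa\;t(m)_1^n\,c(P).
\end{equation}

$(i)$: By \eqref{tm}, the number $t(m)_j$ tends to $\tau_j^{-1}$ as
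$m\to\infty$. So $\Theta_\tau^{-1}P$ is Schur positive by \eqref{Key}.

$(ii)$: Here $t(m)_1=p^{-m}$, while for $j\geq2$ the number $t(m)_j$ tends to
$(p^j-p)/(p^j-1)\neq0$. From \eqref{KeyBound} we get $c(P)\geq0$. Let
$M\neq y_1^n$ be a standard monomial of degree $n$, and let $e<n$ be the
exponent of $y_1$ in $M$. Multiply \eqref{KeyBound} by $p^{me}$ and let
$m\to\infty$. The right side tends to zero, so $c_M(P)=0$.

$(iii)$: We first construct two $F$-zips over $\BP^1$ for which
$C^1,\dots,C^w$ have a common degree $d$, once with $d>0$ and once with $d<0$.
For the first, use Construction \ref{Cons} with $Q=\CO(1)$, $m=1$,
$(a_0,b_0)=(w,0)$ and $(a_1,b_1)=(0,w)$. It has $d=p-1$. For the second, use
Lemma \ref{Sum} with all $Q^e=\CO(1)$. It has $d=p^mt(m)_1$, which is negative
for large $m$ because $p\leq w$.

Choose one of these two $F$-zips on each factor of $X=(\BP^1)^n$, with degrees
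$d_1,\dots,d_n$, and let $H$ be the direct sum of their pullbacks. Then
$\pi_j(C^i)=0$ for $j\geq2$, and $\pi_1(C^i)$ is independent of $i$ for
$1\leq i\leq w$. Hence
\[
  \int_XP(H)=c(P)\,w^n\,n!\,d_1\cdots d_n .
\]
The product $d_1\cdots d_n$ can have either sign, so $c(P)=0$. Each $t(m)_j$ is
strictly decreasing in $m$, so for large $m$ none of $t(m)_1,\dots,t(m)_n$
vanishes. Now \eqref{KeyBound} gives $P=0$.
\end{proof}

For $w=1$ and $p\geq3$ we have $\Theta_\tau s_\lambda=s_\lambda^{[p]}$. So
Theorem \ref{MainIntro} follows from Theorem \ref{Main} and Lemma
\ref{Kernels}.

\section{Symplectic $F$-zips}

In this section $w=1$, and we write $\pi_j$ for $x_{1,j}$. A \emph{symplectic
bundle} is a vector bundle $H$ with a perfect alternating $\CO_X$-valued form.
If $C\subset H$ is a Lagrangian subbundle, the pairing between $C$ and $H/C$
makes $C\oplus H/C$ a symplectic bundle.

A \emph{symplectic $F$-zip} is an $F$-zip of weight one on a symplectic bundle
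such that $C^1$ and $D_0$ are Lagrangian and the isomorphism
$(\gr_CH)^{(p)}\cong\gr_DH$ respects the forms. The first de Rham cohomology of
a principally polarized abelian scheme is an example. Since $H/C^1$ is dual to
$C^1$ and $\pi_j(C^0)=0$, we have $\pi_j(C^1)=0$ for even $j$. So we work in
$\Gamma=\BQ[\pi_1,\pi_3,\pi_5,\dots]$.

For a strict partition $\lambda$, let $q_\lambda\in\Gamma$ be Schur's
$Q$-function with each power sum $\pi_j$ replaced by $\pi_j/2$. The $q_\lambda$
form a basis of $\Gamma$, and the coefficient of $\pi_1^{|\lambda|}$ in
$q_\lambda$ is positive \cite[III.8]{Ma}. Let $Q$ be the universal quotient on
the Lagrangian Grassmannian of $k^{2h}$. Then $q_\lambda(Q)$ vanishes if
$\lambda_1>h$, and the other $q_\lambda(Q)$ are the Schubert classes
\cite[Section 6]{Pr}. (This Chow ring and its Schubert basis do not depend on
the base field.) Consequently (S1), (S2) and Lemma \ref{Coeff} remain true with
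$q_\lambda$ in place of $s_\lambda$, for quotients of constant symplectic
bundles by Lagrangian subbundles.

\begin{theorem}\label{SympMain}
Let $P\in\Gamma$ be homogeneous of degree $n$. The following are equivalent:
\begin{enumerate}[(i)]
\item $\int_XP(H)\geq0$ for every projective variety $X$ of dimension $n$ and
every symplectic $F$-zip $H$ over $X$.
\item Either $p\geq3$ and $P$ is a non-negative linear combination of the
$\Theta_\tau q_\lambda$, or $p=2$ and $P$ is a non-negative multiple of
$\pi_1^n$.
\end{enumerate}
\end{theorem}
\begin{proof}
$(ii)\Rightarrow(i)$: For $p=2$ this is Proposition \ref{Ineq}$(ii)$, so let
$p\geq3$. The letter $U$ will denote a finite-dimensional $k$-vector space with
a non-degenerate symmetric bilinear form. We say that $N\in K(X)$ bounds a
symplectic bundle $H$ if
\[
  \int_Zq_\lambda\bigl([(H_Z\otimes U)/K]+\dim U\cdot N\bigr)\geq0
\]
for every projective variety $Z$ over $X$, every $U$, every Lagrangian
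subbundle $K\subset H_Z\otimes U$ and every strict partition $\lambda$ of
$\dim Z$. Lemma \ref{Formal} has the following counterpart.
\begin{enumerate}[(a)]
\item The class $0$ bounds every constant symplectic bundle. This is the
Lagrangian form of (S1).
\item If $N$ bounds $H$, then $\dim U\cdot N$ bounds $H\otimes U$. This is
immediate from the definition.
\item If $N$ bounds $H$ and $I\subset H$ is an isotropic subbundle, then
$N+[H/I^\perp]$ bounds $I^\perp/I$. Indeed, the preimage of a Lagrangian
subbundle of $(I^\perp/I)\otimes U$ is Lagrangian in $H\otimes U$, and the
class of the quotient increases by $\dim U\cdot[H/I^\perp]$.
\item If $C\subset H$ is Lagrangian and $N$ bounds $C\oplus H/C$, then $N$
bounds $H$. Indeed, the Rees bundle $\CH=H[u]+u^{-1}C[u]$ is symplectic for the
form $u\langle\,,\rangle$. Its fibre at $u=0$ is $C\oplus H/C$, and for
$u\neq0$ the form is a unit multiple of the given one. So the proof of Lemma
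\ref{Formal}$(iv)$ applies to the Lagrangian Grassmann bundle of
$\CH_Z\otimes U$.
\item If $H$ has a Lagrangian subbundle $C$, then some class bounds $H$. As in
Lemma \ref{Formal}$(v)$, write $C=E'/E''$ with subbundles $E''\subset E'$ of a
trivial bundle $E$. Then $I=E''\oplus(E/E')^\vee$ is isotropic in the constant
symplectic bundle $E\oplus E^\vee$, and
$I^\perp/I=C\oplus C^\vee\cong C\oplus H/C$. Apply (a), (c) and (d).
\end{enumerate}

Now let $H$ be a symplectic $F$-zip bounded by $N$. Let $U$ be the hyperbolic
plane, with isotropic basis $e,f$ and $(e,f)=1$. For $I=D_0\otimes f$ we have
$I^\perp=D_0\otimes e\oplus H\otimes f$. Hence $I^\perp/I=\gr_DH$ as symplectic
bundles, and $[(H\otimes U)/I^\perp]=[H/D_0]=\gamma^{(p)}$. By (b), (c) and
(d), the class $2N+\gamma^{(p)}$ bounds $H^{(p)}$. This is the recursion of
Proposition \ref{Step}, and (e) provides a class $N_0$ to start it. So
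$q_\lambda$ has non-negative integral when evaluated at the classes
\eqref{Rescaled}. Letting $m\to\infty$ gives
$\int_X(\Theta_\tau q_\lambda)(H)\geq0$.

$(i)\Rightarrow(ii)$: In Construction \ref{Cons}, let $E=\CO_X^{2n}$ carry the
standard symplectic form and let $S$ be Lagrangian. Take $(a_l,b_l)=(1,0)$ for
$l<m$ and $(a_m,b_m)=(0,1)$. The form is defined over $\mathbb F_p$, so every
$S_l$ is Lagrangian in $E$. Give $S_l\oplus Q_l$ the induced form and $H$ the
orthogonal sum of the forms. Then $H$ is a symplectic $F$-zip, and it is the
$F$-zip of Lemma \ref{Sum}.

Let $X$ run through the $n$-dimensional Schubert varieties of the Lagrangian
Grassmannian. We find that $\Theta_{t(m)}P$ is a non-negative combination of
the $q_\lambda$ for every $m$, and hence that \eqref{KeyBound} holds. The limit
arguments in the proof of Theorem \ref{Main}$(i)$ and $(ii)$ now give the
claim.
\end{proof}

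\section{A $p$-kernel which does not lift}

\begin{proposition}\label{NoLift}
There is a $p$-kernel $\Gscr$ of height $6$ over $\BP^1$ with the following
property. If $Z\to\BP^1$ is a surjective morphism from a projective variety,
then $\Gscr_Z$ is not the $p$-torsion of a truncated Barsotti--Tate group of
level two. In particular it is not the $p$-torsion of a $p$-divisible group.
\end{proposition}
\begin{proof}
Apply Construction \ref{Cons} on $\BP^1$ to $0\to\CO(-1)\to\CO^2\to\CO(1)\to0$,
with $w=1$, $m=2$, $(a_0,b_0)=(a_1,b_1)=(1,0)$ and $(a_2,b_2)=(0,1)$. By Lemma
\ref{Kernels}, a Frobenius pullback of the resulting $F$-zip
$H=E\oplus S_1\oplus Q_1\oplus S_2\oplus Q_2$ comes from a $p$-kernel $\Gscr$.
Its base is again a projective line.

Suppose that $\Gscr_Z$ lifts to level two. We may assume that $Z$ is a smooth
curve, and we work over its perfection. The Dieudonn\'e module of the lift is a
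locally free $W_2(\CO)$-module $M$ with $M/pM=H$. It carries a
Frobenius-semilinear operator $F$ and an inverse-Frobenius-semilinear operator
$V$ with $FV=VF=p$. On $H$ we have $\ker F=\im V=C^1$ and $\ker V=\im F=D_0$.
Put
\[
  B=(FM\cap VM)/p(FM+VM).
\]
If $x\in M$ and $Fx=0$, then $px=0$, so $x\in pM$. Thus $Fx$ lies in
$p(FM+VM)=F(pM+V^2M)$ if and only if $x\in pM+V^2M$. Since $pM\subset VM$, the
element $Fx$ lies in $VM$ if and only if $F^2$ kills the image of $x$ in $H$.
So $F$, and by symmetry $V$, induce semilinear bijections
\begin{equation}\label{Obstruction}
  \ker(F^2|H)/V^2H\xrightarrow{\ F\ }B\xleftarrow{\ V\ }\ker(V^2|H)/F^2H .
\end{equation}

We compute the two outer modules. On $H$, the operator $F$ kills $S_1$ and
$Q_2$, and $V$ kills $Q_1$ and $Q_2$. On the other summands they are given by
\[
  F\colon\ S_2\to E\to Q_1\xrightarrow{\sim}Q_2,\qquad
  V\colon\ S_2\xrightarrow{\sim}S_1\to E\to Q_2 .
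\]
In the first chain, $S_2$ maps bijectively onto $S_3\subset E$, and $E\to Q_1$
is surjective with kernel $S_0$. In the second, $S_1$ maps bijectively onto
$S_0\subset E$, and $E\to Q_2$ is surjective with kernel $S_3$. The line
subbundles $S_0$ and $S_3$ of $E$ differ at the generic point. Hence
$F^2\colon S_2\to Q_1$ and $V^2\colon S_1\to Q_2$ are injective with torsion
cokernel. We obtain
\begin{align*}
  \ker(F^2|H)&=S_0\oplus S_1\oplus Q_1\oplus Q_2, & V^2H&=S_0\oplus V^2S_1,\\
  \ker(V^2|H)&=E\oplus Q_1\oplus Q_2, & F^2H&=F^2S_2\oplus Q_2 .
\end{align*}
Modulo torsion, the outer modules in \eqref{Obstruction} are therefore
$S_1\oplus Q_1$ and $E$. It follows that $S_3\oplus Q_3$ is a trivial bundle on
the perfection of $Z$. This is impossible, because $S_3$ has negative degree at
each finite stage of the perfection and so has no non-zero section.
\end{proof}

\end{document}
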